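\documentclass[a4paper,11pt]{amsart}

\allowdisplaybreaks

\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\support}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Rem}[Lem]{Remark}

\newcommand{\lam}{\lambda}
\newcommand{\rnp}{\mathbb{R}^n_{+}}
\newcommand{\rp}{\mathbb{R}_{+}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}

\title[Bessel Calder\'on-Zygmund operators via Cauchy's inequality]
{Calder\'on-Zygmund operators in the Bessel setting via Cauchy's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Betancor, Castro and Nowak that the semigroup maximal
operators, square functions, Laplace transform type multipliers and Riesz transforms of the
multi-dimensional Bessel operator are Calder\'on-Zygmund operators. Cauchy's inequality, applied
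to the leading term of the asymptotics of $J_\nu$, gives both the kernel estimates and the $L^2$
bounds for derivatives. No derivative of a Bessel function or of the heat kernel is computed.
The argument covers all type indices $\lam\in(-1/2,\infty)^n$ at once.
\end{abstract}

\maketitle

\section{Introduction}

Harmonic analysis of the Bessel operator
$$
\Delta_{\lam}=-\Delta-\sum_{j=1}^n\frac{2\lam_j}{x_j}\,\frac{\partial}{\partial x_j}
$$
on $\rnp=(0,\infty)^n$, with the measure $d\mu_\lam(x)=x_1^{2\lam_1}\cdots x_n^{2\lam_n}\,dx$,
goes back for $n=1$ to Muckenhoupt and Stein \cite{MS}. For arbitrary $n$ and
$\lam\in[0,\infty)^n$, Betancor, Castro and Nowak \cite[Theorem 2.1]{BCN} proved that the
following are scalar or vector-valued Calder\'on-Zygmund operators on $(\rnp,d\mu_\lam,|\cdot|)$:
\begin{itemize}
\item the maximal operators of the heat and Poisson semigroups,
\item the mixed square functions of both semigroups, of any order and exponent $r\ge2$,
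\item the Laplace transform type multipliers of $\Delta_\lam$ and of $\sqrt{\Delta_\lam}$,
\item the Riesz transforms of any order.
\end{itemize}
Castro and Szarek \cite{CS} later reached the range $\lam\in(-1/2,\infty)^n$, writing out the
heat semigroup case with $r=2$ and indicating the others. Our purpose is a simpler proof of the
whole statement, Theorem \ref{thm:main} below, in the larger range.

The difficulty lies in the space derivatives of the heat kernel. This kernel is the product of a
decaying Gaussian and growing Bessel functions, and differentiation creates large terms that must
cancel. In \cite{BCN} the cancellation is exhibited by Schl\"afli's integral. The integrand is
differentiated inductively, compared at nearby points by a lemma of Szarek \cite[Lemma 4.5]{Sz},
and related to the measure of balls by an inequality of Nowak and Stempak
\cite[Proposition 5.9]{NS}. For negative indices \cite{CS} adds a recurrence relation, which
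splits the kernel into $2^n$ pieces. An angular integral of the same kind underlies the recent
kernel estimates of Ekincioglu \cite{Ek}. Bui \cite{Bui} treats a related Bessel operator by
recurrence relations and induction in separate regions.

We estimate the heat kernel itself at \emph{complex} points. The two exponentials then combine
before any derivative is taken, and Cauchy's inequality on a polydisc bounds all derivatives
together (Lemma \ref{lem:gauss}). A second use of Cauchy's inequality gives the
$L^2$-boundedness of all Riesz transforms (Lemma \ref{lem:riesz}); it replaces the inductive
expansion in Hankel transforms of higher type used in \cite{BCN}. Thus Schl\"afli's integral, the
two imported lemmas, the recurrence relations and the inductions all drop out. Moreover, the
standard estimates and the kernel representation are proved for a single family of operators.
Everything else, including the Poisson cases, is obtained from that family by bounded linear maps
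in the time variable. Beyond the formulas that describe the setting, we use Hankel's asymptotic
formula \eqref{hankel}, Plancherel's theorem and the Hardy-Littlewood maximal theorem.

Several ingredients are known. For $\lam\in[0,\infty)^n$ the statement of Lemma \ref{lem:gauss}
follows from the Dunkl heat kernel bounds of Anker, Dziuba\'nski and Hejna
\cite[Section 4]{ADH}, which rest on R\"osler's generalization of Schl\"afli's integral. Cauchy's
formula in the \emph{time} variable is a standard device, see Davies \cite{Da}, and Metafune,
Negro and Spina \cite[Section 2.3]{MNS} derive complex time bounds for the Bessel heat kernel
from the asymptotics of Bessel functions. Comparing a Hankel transform with the cosine transform
is classical, see for instance Guy \cite{Guy}. All $L^r$ norms in time are treated together
already in \cite[Section 3]{CS}, and the density argument for the space $C_0$ follows
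\cite{BCN,NS}. The passage from Gaussian bounds to standard estimates and our uses of
subordination are folklore. The contribution of this note is the use of Cauchy's inequality in
the \emph{space} variables for both main estimates, and the resulting short route to the theorem.

Section \ref{sec:prel} fixes the definitions and states the theorem. Section \ref{sec:prep}
contains four lemmas, from which the theorem is deduced in Section \ref{sec:proof}.

We write $\mathbb N=\{0,1,\ldots\}$, $x^\lam=x_1^{\lam_1}\cdots x_n^{\lam_n}$, and
$|m|=m_1+\ldots+m_n$ for $m\in\mathbb N^n$. The norm of $L^p(d\mu_\lam)$ is $\|\cdot\|_p$. Balls
$B(x,R)$ are taken in $\rnp$, and $V(x,R)=\mu_\lam(B(x,R))$. The constants implicit in
$\lesssim$, $\simeq$ and $\mathcal O$ depend only on fixed parameters, such as $n$, $\lam$, $r$
and the orders of derivatives.

\section{Preliminaries and main result}\label{sec:prel}

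Fix $\lam\in(-1/2,\infty)^n$. For $\beta>-1/2$ let
$\phi_\beta(\zeta)=\zeta^{1/2-\beta}J_{\beta-1/2}(\zeta)$, which is an even entire function.
The Hankel transform
$$
h_\lam f(x)=\int_{\rnp}\prod_{j=1}^n\phi_{\lam_j}(x_jz_j)\,f(z)\,d\mu_\lam(z)
$$
is an isometric involution of $L^2(d\mu_\lam)$. Functions of the Bessel operator are defined by
$\sigma(\Delta_\lam)f=h_\lam(\sigma(|z|^2)h_\lam f)$. By \cite[p.\,395]{Wat}, the kernel of
$W_t^\lam=\exp(-t\Delta_\lam)$ with respect to $\mu_\lam$ is
\begin{equation}\label{heat}
W_t^\lam(x,y)=\prod_{j=1}^n(2t)^{-\lam_j-1/2}\exp\Big(-\frac{x_j^2+y_j^2}{4t}\Big)\,
\phi_{\lam_j}\Big(\frac{ix_jy_j}{2t}\Big).
\end{equation}
The Poisson semigroup $P_s^\lam=\exp(-s\sqrt{\Delta_\lam})$ is obtained by subordination. With
the probability measure $d\gamma(u)=e^{-u}du/\sqrt{\pi u}$ on $\rp$,
\begin{equation}\label{sub}
e^{-s|z|}=\int_0^\infty e^{-s^2|z|^2/(4u)}\,d\gamma(u),\qquad
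P_s^\lam f(x)=\int_0^\infty W^\lam_{s^2/(4u)}f(x)\,d\gamma(u).
\end{equation}

Let $C_0$ be the Banach space, under the supremum norm, of continuous functions on $\rp$ with a
finite limit at $0$ and limit zero at $\infty$. The maximal operators and square functions are
\begin{align*}
W_*^\lam f(x)&=\sup_{t>0}|W_t^\lam f(x)|, &
g^{\lam,W}_{m,k,r}(f)(x)&=\big\|\partial_x^m\partial_t^kW_t^\lam f(x)\big\|_{L^r(t^{(k+|m|/2)r-1}dt)},\\
P_*^\lam f(x)&=\sup_{t>0}|P_t^\lam f(x)|, &
g^{\lam,P}_{m,k,r}(f)(x)&=\big\|\partial_x^m\partial_t^kP_t^\lam f(x)\big\|_{L^r(t^{(k+|m|)r-1}dt)}.
\end{align*}
Each of them is identified with the linear operator whose value at $x$ is the function of $t$
inside the norm. The multipliers of Laplace transform type are
$T^\lam_{\mathcal M}f=h_\lam(\mathcal Mh_\lam f)$, where $\mathcal M$ is one of
$$
\mathcal M_W(z)=|z|^2\int_0^\infty e^{-t|z|^2}\psi(t)\,dt,\qquad
\mathcal M_P(z)=|z|\int_0^\infty e^{-s|z|}\psi(s)\,ds,
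$$
and $\psi\in L^\infty(\rp)$. The Riesz transforms are
$R_m^\lam f=\partial^mh_\lam(|z|^{-|m|}h_\lam f)$. They are defined at first on the dense subspace
$C^\lam=h_\lam(C_c^\infty(\rnp))$ of $L^2(d\mu_\lam)$, and then by continuity
(Lemma \ref{lem:riesz}). In particular $R_0^\lam$ is the identity.

A kernel $K(x,y)$, $x\ne y$, with values in a Banach space $\B$ is \emph{standard} if, with
$\rho=|x-y|$,
\begin{align}
\|K(x,y)\|_\B&\lesssim\frac1{V(x,\rho)},\label{gr}\\
\|K(x,y)-K(x',y)\|_\B&\lesssim\frac{|x-x'|}{\rho\,V(x,\rho)},\qquad 2|x-x'|<\rho,\label{sm1}\\
\|K(x,y)-K(x,y')\|_\B&\lesssim\frac{|y-y'|}{\rho\,V(x,\rho)},\qquad 2|y-y'|<\rho.\label{sm2}
\end{align}
As in \cite{BCN}, a linear operator $T$ is a \emph{Calder\'on-Zygmund operator associated with}
$\B$ if
\begin{itemize}
\item[(a)] it maps $L^p(d\mu_\lam)$ boundedly into the Bochner space $L^p_\B(d\mu_\lam)$ for some
$1<p<\infty$;
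\item[(b)] for some standard $\B$-valued kernel $K$ and all $f\in L_c^\infty(\rnp)$, that is,
bounded $f$ of compact support, it is given by the Bochner integral
$$
Tf(x)=\int_{\rnp}K(x,y)f(y)\,d\mu_\lam(y),\qquad\text{a.e. }x\notin\support f.
$$
\end{itemize}

\begin{Th}\label{thm:main}
Let $\lam\in(-1/2,\infty)^n$, $m\in\mathbb N^n$, $k\in\mathbb N$, $k+|m|>0$, $2\le r<\infty$, and
$\mathcal M\in\{\mathcal M_W,\mathcal M_P\}$. Then
$$
W_*^\lam,\quad P_*^\lam,\quad g^{\lam,W}_{m,k,r},\quad g^{\lam,P}_{m,k,r},\quad
T^\lam_{\mathcal M},\quad R_m^\lam
$$
are Calder\'on-Zygmund operators on $(\rnp,d\mu_\lam,|\cdot|)$ associated, in this order, with
$$
C_0,\quad C_0,\quad L^r(t^{(k+|m|/2)r-1}dt),\quad L^r(t^{(k+|m|)r-1}dt),\quad
\mathbb C,\quad\mathbb C.
$$
\end{Th}

We shall verify (a) with $p=2$ in every case. The general theory then gives all $1<p<\infty$,
together with the weighted and endpoint bounds listed in \cite[Section 2]{BCN}.

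\section{Preparatory facts and results}\label{sec:prep}

The ball $B(x,R)$ contains the cube $\prod_j(x_j+\frac R{2n},x_j+\frac Rn)$ and is contained in
the box $\prod_j(\max(x_j-R,0),x_j+R)$. Integration over these two sets gives
\begin{equation}\label{vol}
V(x,R)\simeq\prod_{j=1}^nR\,(x_j+R)^{2\lam_j}.
\end{equation}
Replacing $R$ by $uR$ multiplies the $j$th factor by a number between $u$ and $u^{1+2\lam_j}$.
Hence
\begin{equation}\label{doub}
V(x,uR)\lesssim(u^a+u^b)\,V(x,R),\qquad u,R>0,
\end{equation}
where $a=\sum_j\min(1,1+2\lam_j)>0$ and $b=\sum_j\max(1,1+2\lam_j)$. In particular $\mu_\lam$ is
doubling, so the Hardy-Littlewood operator
$Mf(x)=\sup_{R>0}V(x,R)^{-1}\int_{B(x,R)}|f|\,d\mu_\lam$ is bounded on $L^2(d\mu_\lam)$, see
\cite[Chapitre III]{CW}.

Put $c_\beta(\zeta)=\sqrt{2/\pi}\cos(\zeta-\beta\pi/2)$. The leading term of Hankel's asymptotic
expansion \cite[Section 7$\cdot$21]{Wat} is
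\begin{equation}\label{hankel}
\zeta^\beta\phi_\beta(\zeta)=c_\beta(\zeta)+\mathcal O\big(e^{|\im\zeta|}/|\zeta|\big),
\qquad\re\zeta\ge0,\quad|\zeta|\ge1.
\end{equation}
As $\phi_\beta$ is even and entire, this implies
\begin{equation}\label{size}
|\phi_\beta(\zeta)|\lesssim(1+|\zeta|)^{-\beta}e^{|\im\zeta|},\qquad\zeta\in\mathbb C.
\end{equation}

\begin{Lem}\label{lem:gauss}
Let $k\in\mathbb N$ and $m,l\in\mathbb N^n$. For $t>0$ and $x,y\in\rnp$,
$$
\big|\partial_t^k\partial_x^m\partial_y^lW_t^\lam(x,y)\big|\lesssim
\frac{t^{-k-(|m|+|l|)/2}}{V(x,\sqrt t)}\exp\Big(-\frac{|x-y|^2}{8t}\Big).
$$
\end{Lem}

\begin{proof}
Both sides are homogeneous of the same degree under $(t,x,y)\mapsto(R^2t,Rx,Ry)$, so we may take
$t=1$. Formula \eqref{heat} defines a holomorphic function $W^\lam_\tau(\xi,\eta)$ for
$\re\tau>0$ and $\xi,\eta\in\mathbb C^n$. By Cauchy's inequality and \eqref{vol}, it suffices to
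prove that
\begin{equation}\label{poly}
|W^\lam_\tau(\xi,\eta)|\lesssim\prod_{j=1}^n(1+x_j)^{-2\lam_j}e^{-(x_j-y_j)^2/8}
\end{equation}
on the polydisc $|\tau-1|\le1/2$, $|\xi_j-x_j|\le1$, $|\eta_j-y_j|\le1$. Both sides of
\eqref{poly} are products, so let $n=1$. Then \eqref{size} gives
\begin{align*}
|W^\lam_\tau(\xi,\eta)|&\lesssim(1+|\xi\eta|)^{-\lam}
\exp\Big(-\re\frac{\xi^2+\eta^2}{4\tau}+\Big|\re\frac{\xi\eta}{2\tau}\Big|\Big)\\
&=(1+|\xi\eta|)^{-\lam}\max_\pm\exp\Big(-\re\frac{(\xi\pm\eta)^2}{4\tau}\Big).
\end{align*}
Here $\re(1/\tau)\ge2/3$, $|1/\tau|\le2$, and $\xi\pm\eta$ is within distance $2$ of $x\pm y$.
Since $x+y\ge|x-y|$,
$$
\re\frac{(\xi\pm\eta)^2}{4\tau}\ge\frac{(x\pm y)^2}6-2|x\pm y|-2\ge\frac{(x-y)^2}7-C.
$$
Next, $|\xi|$ and $|\eta|$ differ from $x$ by at most $D=1+|x-y|$. So $1+|\xi\eta|$ and $(1+x)^2$
are comparable if $x\ge2D$, and both lie in $[1,10D^2]$ otherwise. Therefore
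$$
|W^\lam_\tau(\xi,\eta)|\lesssim(1+x)^{-2\lam}D^{2|\lam|}e^{-(x-y)^2/7},
$$
which implies \eqref{poly}.
\end{proof}

All the operators in Theorem \ref{thm:main} will be built from the family
$$
Q_t^{m,k}=t^{k+|m|/2}\,\partial_x^m(-\partial_t)^kW_t^\lam,\qquad m\in\mathbb N^n,\quad k\in\mathbb N.
$$
The same formula defines the kernels $Q_t^{m,k}(x,y)$. When the subscript is omitted,
$Q^{m,k}f(x)$ and $Q^{m,k}(x,y)$ denote the corresponding functions of $t>0$.

Let $f\in L^2(d\mu_\lam)$. By Lemma \ref{lem:gauss}, each derivative of the heat kernel is
dominated by a Gaussian in $y$, locally uniformly in $(t,x)$. Thus $W_t^\lam f(x)$ is smooth and
$Q_t^{m,k}f(x)=\int Q_t^{m,k}(x,y)f(y)\,d\mu_\lam(y)$. Splitting this integral into
$B(x,\sqrt t)$ and the dyadic annuli around it, and using \eqref{doub}, we get
\begin{equation}\label{max}
|Q_t^{m,k}f(x)|\lesssim\sup_{R\ge\sqrt t}\frac1{V(x,R)}\int_{B(x,R)}|f|\,d\mu_\lam
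\le\min\Big\{Mf(x),\ \frac{\|f\|_2}{V(x,\sqrt t)^{1/2}}\Big\}.
\end{equation}

Set $\E_r=L^r(\rp,dt/t)$ for $1\le r<\infty$, and $\E_\infty=C_0$. The next lemma says that
$Q^{m,k}$ satisfies (b) in each of these spaces.

\begin{Lem}\label{lem:kernel}
Let $m\in\mathbb N^n$, $k\in\mathbb N$ and $1\le r\le\infty$. Then $Q^{m,k}(x,y)$ is a standard
$\E_r$-valued kernel. For $f\in L_c^\infty(\rnp)$ and $x\notin\support f$ we have
$$
Q^{m,k}f(x)=\int_{\rnp}Q^{m,k}(x,y)f(y)\,d\mu_\lam(y)
$$
as a Bochner integral in $\E_r$.
\end{Lem}

\begin{proof}
Let $\rho=|x-y|>0$. Lemma \ref{lem:gauss}, and \eqref{doub} with $R=\sqrt t$ and
$u=\rho/\sqrt t$, give
$$
|Q_t^{m,k}(x,y)|+\rho\,|\nabla_{x,y}Q_t^{m,k}(x,y)|\lesssim\frac{\omega(\rho/\sqrt t)}{V(x,\rho)},
\qquad\omega(u)=(1+u)(u^a+u^b)e^{-u^2/8}.
$$
The function $t\mapsto\omega(\rho/\sqrt t)$ tends to zero at $0$ and at $\infty$, and its $\E_r$
norm is finite and independent of $\rho$. Hence $Q^{m,k}(x,y)\in\E_r$, the bound \eqref{gr} holds,
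and the gradient has $\E_r$ norm $\lesssim1/(\rho V(x,\rho))$.

For \eqref{sm1} and \eqref{sm2}, integrate the gradient along the segment from $(x,y)$ to $(x',y)$
or to $(x,y')$, and use Minkowski's inequality. At any point $(\bar x,\bar y)$ of the segment,
$\bar\rho=|\bar x-\bar y|\ge\rho/2$ and $B(x,\rho)\subset B(\bar x,3\bar\rho)$. Thus
$\rho V(x,\rho)\lesssim\bar\rho V(\bar x,\bar\rho)$, which gives both estimates.

For $x\notin\support f$, the map $y\mapsto Q^{m,k}(x,y)\in\E_r$ is therefore continuous and
bounded on $\support f$, and the Bochner integral exists. To identify it with $Q^{m,k}f(x)$, apply
the bounded functionals $F\mapsto\int_IF(t)\,dt$, for compact intervals $I\subset\rp$, and use
Fubini's theorem.
\end{proof}

We come to the second application of Cauchy's inequality.

\begin{Lem}\label{lem:riesz}
Each $R_m^\lam$, $m\in\mathbb N^n$, extends to a bounded operator on $L^2(d\mu_\lam)$. On that
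space, for $k\in\mathbb N$ and $t>0$,
\begin{equation}\label{fact}
Q_t^{m,k}=R_m^\lam\,(t\Delta_\lam)^{k+|m|/2}\exp(-t\Delta_\lam).
\end{equation}
\end{Lem}

\begin{proof}
For $f\in C^\lam$ we may differentiate under the integral sign to get
$$
x^\lam R_m^\lam f(x)=\int_{\rnp}\prod_{j=1}^n(x_jz_j)^{\lam_j}\phi_{\lam_j}^{(m_j)}(x_jz_j)\,G(z)\,dz,
\qquad G(z)=\frac{z^m}{|z|^{|m|}}\,z^\lam h_\lam f(z).
$$
Here $G\in C_c^\infty(\rnp)$ and $\|G\|_{L^2(dz)}\le\|f\|_2$. Taking one variable at a time, we
need only show that for $\beta>-1/2$ and $l\in\mathbb N$ the operator with kernel
$(xz)^\beta\phi_\beta^{(l)}(xz)$, acting on $C_c^\infty(\rp)$, is bounded in the norm of
$L^2(\rp,dx)$. Write
$$
u^\beta\phi_\beta^{(l)}(u)=c_\beta^{(l)}(u)+E(u),\qquad u>0.
$$
The kernel $c_\beta^{(l)}(xz)$ is a linear combination of $e^{\pm ixz}$, so Plancherel's theorem
for the Fourier transform applies to it.

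For $u\ge2$, the function $\zeta\mapsto u^\beta\phi_\beta(\zeta)-c_\beta(\zeta)$ is
$\mathcal O(1/u)$ on the disc $|\zeta-u|\le1$. This follows from \eqref{hankel}, since
$(u/\zeta)^\beta=1+\mathcal O(1/u)$ there. Cauchy's inequality gives $|E(u)|\lesssim1/u$. For $u<2$ we have trivially $|E(u)|\lesssim1+u^\beta$. Hence
$\int_0^\infty|E(u)|u^{-1/2}du<\infty$, and by Minkowski's inequality
$$
\Big\|\int_0^\infty E(xz)g(z)\,dz\Big\|_{L^2(dx)}
=\Big\|\int_0^\infty E(u)\,\frac{g(u/x)}x\,du\Big\|_{L^2(dx)}
\le\|g\|_{L^2(dx)}\int_0^\infty\frac{|E(u)|}{\sqrt u}\,du.
$$
This proves the first assertion. Identity \eqref{fact} holds on $C^\lam$ by the definition of
$R_m^\lam$. Both sides are bounded on $L^2(d\mu_\lam)$, the left one by \eqref{max}, so it holds
on the whole space.
\end{proof}

The last lemma transfers results from the heat semigroup to the Poisson semigroup.

\begin{Lem}\label{lem:sub}
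Let $m\in\mathbb N^n$ and $k\in\mathbb N$. The map
$$
A_mF(s)=\int_0^\infty F\Big(\frac{s^2}{4u}\Big)(4u)^{|m|/2}\,d\gamma(u)
$$
is bounded on $\E_r$ for $1\le r\le\infty$. There are constants $C_{k,j}$, with $C_{k,0}=0$ when
$k\ge1$, such that for $f\in L^2(d\mu_\lam)$
$$
s^{k+|m|}\partial_x^m\partial_s^kP_s^\lam f(x)=\sum_{j=0}^kC_{k,j}\,A_m\big(Q^{m,j}f(x)\big)(s).
$$
\end{Lem}

\begin{proof}
Boundedness follows from Minkowski's inequality, and $A_m$ preserves $C_0$ by dominated
convergence. If $t=s^2/(4u)$, then $s^{|m|}=(4u)^{|m|/2}t^{|m|/2}$ and $s\partial_s=2t\partial_t$.
Consequently $s^k\partial_s^k=\sum_{j\le k}C_{k,j}\,t^j(-\partial_t)^j$, with coefficients
independent of $u$. For $k\ge1$ this operator annihilates constants, so $C_{k,0}=0$. Now
differentiate the second formula of \eqref{sub} under the integral sign. This is allowed because,
by \eqref{max} and \eqref{doub}, every derivative of $W^\lam_{s^2/(4u)}f(x)$ in $(s,x)$ is
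$\mathcal O((1+u)^N)$ for some $N$, locally uniformly in $(s,x)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

In this section condition (a) is understood with $p=2$. Conditions (a) and (b) are preserved under
linear combinations. They also pass from $T$ to $f\mapsto A(Tf(\cdot))$ whenever $A$ is a bounded
linear map between Banach spaces, since $A$ commutes with Bochner integrals.

\subsection{Maximal operators $W_*^\lam$ and $P_*^\lam$}\quad\\
The operator $W_*^\lam$ is $Q^{0,0}$ with $\B=C_0$. Lemma \ref{lem:kernel} gives (b), and
\eqref{max} gives $\|W_*^\lam f\|_2\lesssim\|f\|_2$. To complete (a) we check that $Q^{0,0}f$ is
a.e.\ $C_0$-valued and strongly measurable.

For $f\in C^\lam$ it is a continuous $C_0$-valued function, by dominated convergence in
$W_t^\lam f=h_\lam(e^{-t|z|^2}h_\lam f)$. For $f\in L^2(d\mu_\lam)$, take $f_N\in C^\lam$ with
$\|f-f_N\|_2\to0$. Along a subsequence, $W_*^\lam(f-f_N)\to0$ almost everywhere. Thus $Q^{0,0}f$
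is an a.e.\ limit, in the supremum norm, of continuous $C_0$-valued functions, as required.

By \eqref{sub}, $P_*^\lam$ corresponds to $A_0Q^{0,0}$. Since $A_0$ is bounded on $C_0$, this is
a Calder\'on-Zygmund operator too.

\subsection{Square functions $g^{\lam,W}_{m,k,r}$ and $g^{\lam,P}_{m,k,r}$}\quad\\
Let $\alpha=k+|m|/2>0$. Multiplication by $(-1)^kt^\alpha$ maps $L^r(t^{\alpha r-1}dt)$
isometrically onto $\E_r$, and identifies $g^{\lam,W}_{m,k,r}$ with $Q^{m,k}$. Again
Lemma \ref{lem:kernel} gives (b). By Lemma \ref{lem:riesz},
$$
\int_0^\infty\|Q_t^{m,k}f\|_2^2\,\frac{dt}t\lesssim
\int_{\rnp}\int_0^\infty(t|z|^2)^{2\alpha}e^{-2t|z|^2}\,\frac{dt}t\,|h_\lam f(z)|^2\,d\mu_\lam(z)
=\frac{\Gamma(2\alpha)}{4^\alpha}\,\|f\|_2^2,
$$
which is the bound (a) for $r=2$. On the real line, $\|F\|_{L^\infty}^2\le2\|F\|_{L^2}\|F'\|_{L^2}$
whenever $F,F'\in L^2$, and so $\|F\|_{L^r}\le\|F\|_{L^2}+\|F'\|_{L^2}$ for $r\ge2$. We apply this
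in the variable $\log t$. Since $t\partial_tQ_t^{m,k}=\alpha Q_t^{m,k}-Q_t^{m,k+1}$, we obtain
$$
\|Q^{m,k}f(x)\|_{\E_r}\le(1+\alpha)\|Q^{m,k}f(x)\|_{\E_2}+\|Q^{m,k+1}f(x)\|_{\E_2}.
$$
This gives (a) for all $2\le r<\infty$. Strong measurability is automatic, because $\E_r$ is
separable and $Q_t^{m,k}f(x)$ is continuous in $(t,x)$.

Similarly, multiplication by $s^{k+|m|}$ and Lemma \ref{lem:sub} identify $g^{\lam,P}_{m,k,r}$
with the $\E_r$-valued operator $\sum_jC_{k,j}A_mQ^{m,j}$. Only terms with $j+|m|>0$ occur, and
each of them is a Calder\'on-Zygmund operator by the heat case.

\subsection{Multipliers $T^\lam_{\mathcal M}$ and Riesz transforms $R_m^\lam$}\quad\\
Every $\mathcal M_P$ is of the form $\mathcal M_W$. To see this, differentiate the first formula
of \eqref{sub} in $s$, integrate against $\psi(s)\,ds$, and substitute $t=s^2/(4u)$. The result is
$$
\mathcal M_P(z)=|z|^2\int_0^\infty e^{-t|z|^2}\widetilde\psi(t)\,dt,\qquad
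\widetilde\psi(t)=\int_0^\infty\psi(2\sqrt{ut})\,d\gamma(u).
$$
The integrals converge absolutely, and $|\widetilde\psi|\le\|\psi\|_{L^\infty}$.

Now let $m\in\mathbb N^n$, $\alpha=1+|m|/2$ and $\psi\in L^\infty(\rp)$, and consider
$$
T=R_m^\lam\,\sigma(\Delta_\lam),\qquad
\sigma(v)=\int_0^\infty\psi(t)\,(tv)^\alpha e^{-tv}\,\frac{dt}t,\quad v>0.
$$
For $m=0$ this is $T^\lam_{\mathcal M_W}$, and for $\psi\equiv1/\Gamma(\alpha)$ it is $R_m^\lam$.
So it is enough to treat $T$. Since $\sigma$ is bounded, Lemma \ref{lem:riesz} gives (a).

The functional $\Lambda F=\int_0^\infty\psi(t)F(t)\,dt/t$ is bounded on $\E_1$. By
Lemma \ref{lem:kernel}, $K(x,y)=\Lambda(Q^{m,1}(x,y))$ is therefore a standard kernel. Define
$\sigma_N$ like $\sigma$, with the integration restricted to $[1/N,N]$. For
$f\in L_c^\infty(\rnp)$, \eqref{fact} and Fubini's theorem give
$$
R_m^\lam\,\sigma_N(\Delta_\lam)f(x)=\int_{1/N}^N\psi(t)\,Q_t^{m,1}f(x)\,\frac{dt}t,
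\qquad\text{a.e. }x\in\rnp.
$$
Let $N\to\infty$. The left side tends to $Tf$ in $L^2(d\mu_\lam)$, because $\sigma_N\to\sigma$
pointwise and boundedly. At every $x\notin\support f$, Lemma \ref{lem:kernel} with $r=1$ shows
that the right side tends to
$$
\Lambda\big(Q^{m,1}f(x)\big)=\int_{\rnp}K(x,y)f(y)\,d\mu_\lam(y).
$$
This proves (b) and completes the proof of Theorem \ref{thm:main}.\qed

\begin{Rem}
For a complex Borel measure $\nu$ on $\rp$, the functional $F\mapsto\int F\,d\nu$ is bounded on
$C_0$. Composing it with $Q^{0,0}$ shows that the Laplace-Stieltjes type multipliers
$\int W_t^\lam\,d\nu(t)$ are Calder\'on-Zygmund operators as well. Hence the argument also
recovers all of \cite[Theorem 2.1]{CS}.
\end{Rem}

\end{document}
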